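\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\nat{\mathbb{N}}
\newcommand\real{\mathbb{R}}
\newcommand\dc{{\downarrow}}
\newcommand\dom{\mathop{\mathrm{dom}}}
\newcommand\lub{\mathop{\mathrm{lub}}\nolimits}
\newcommand\monus{\mathbin{\dot-}}
\newcommand\one{\mathbf{1}}
\newcommand\Acc{\mathcal{A}}
\newcommand\Clover{\textbf{Clover}}
\newcommand\inc{\mathsf{inc}}
\newcommand\dec{\mathsf{dec}}
\newcommand\test{\mathsf{test}}

\title{Forward Analysis for Extensions of Petri Nets:\\ Acceleration Is Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $F$ be any set of counter updates built from addition, multiplication, minimum,
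maximum and constants. We prove a dichotomy for Petri nets extended with the updates
in $F$. Either the \Clover{} procedure of Finkel and Goubault-Larrecq terminates on all
such nets, or place-boundedness is undecidable for them, so that no algorithm at all
computes their covers. The dividing line is the same for branching nets. The proof turns
any diverging run of the procedure into a weak form of zero test. For polynomial
updates the line is decidable: covers are computable exactly when no update can lower
the number of $\omega$ components. For affine updates this says that every matrix has a
positive permanent.
\end{abstract}

\section{Introduction}

\subsection*{Context}

The \emph{cover} of a well-structured transition system (WSTS) is the downward closure of
its reachability set. For a Petri net, the algorithm of Karp and Miller \cite{KM69}
computes a finite description of the cover, by replacing increasing loops with their limits.
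From this description one reads off, for instance, which places are bounded.

Finkel and Goubault-Larrecq \cite{FG12} isolated the principle behind the algorithm in a
procedure, \Clover, which makes sense for a large class of WSTS. They showed that it
terminates exactly on the \emph{cover-flattable} systems, whose cover is generated by
finitely many loops taken in sequence. Their paper ends by asking whether it terminates
on several models, among them branching vector addition systems, post-self-modifying nets
and strongly monotonic affine nets.

Flattability describes the power of one method. Suppose that \Clover{} diverges on some
nets of a model. A better algorithm might still compute all covers in that model, perhaps by
nesting accelerations or by searching for invariants. We show that this does not happen for
any extension of Petri nets by arithmetic updates.

\subsection*{State of the Art}

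On the positive side, Valk \cite{Val78} extended the Karp--Miller algorithm to
post-self-modifying nets. Finkel, McKenzie and Picaronny \cite{FMP04} extended it to strongly
increasing nets, which in the affine case are those whose matrices dominate the identity;
see \cite{BFP12} for complexity bounds. Verma and Goubault-Larrecq \cite{VG05} treated
branching vector addition systems. Blondin, Finkel and Goubault-Larrecq \cite{BFG20} gave
a general sufficient condition for termination, based on strict monotonicity and
finitely many levels of acceleration.

On the negative side, Dufourd, Finkel and Schnoebelen \cite{DFS98} proved that boundedness is
undecidable with resets, and place-boundedness with transfers. Mayr \cite{May03} explained
such results through lossy counter machines.

These results concern particular models, or give conditions in one direction only.
Blondin and Raskin \cite{BR21} classified all classes of affine updates with respect to
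reachability, and the form of our statement is modeled on theirs. We know of no
such classification for covers.

\subsection*{Our Contribution}

First, we extend \Clover{} to nets with arbitrary arithmetic updates and with
branching rules, and we show that all its steps are effective (Section~\ref{sec:proc}).

Second, we prove that it is complete (Theorem~\ref{thm:main}). For every set $F$ of
updates, the covers of $F$-nets are computable if and only if \Clover{} terminates on
all of them. We show that a single net on which the procedure diverges yields a
\emph{leaky counter}, whose zero test can be passed dishonestly, but only at the price of a token.
Leaky counters make place-boundedness undecidable (Section~\ref{sec:leaky}). The main work, in
Section~\ref{sec:stall}, is to construct one. We extract a loop that gains tokens but can
never be pumped, apply Brouwer's theorem to find large states that the loop does not increase,
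and show that such states fill a ray. This ray stores the counter.

Finally, we make the dividing line explicit for polynomial and affine updates
(Section~\ref{sec:appl}). This answers the question of \cite{FG12} for the three models named above.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Operations and Nets}

Let $\nat_\omega=\nat\cup\{\omega\}$. Sum, product, minimum, maximum and the truncated
subtraction $x\monus c=\max(x-c,0)$ of a constant $c\in\nat$ extend to $\nat_\omega$, with
$0\cdot\omega=0$. All of them are monotonic and \emph{continuous}: they preserve least upper
bounds (lubs) of increasing sequences. A \emph{term} is built from variables and constants
in $\nat$ by these functions.

An \emph{operation} is a map $f:\nat^k\to\nat^k$ whose components are given by terms. It extends to
$\nat_\omega^k$. It is \emph{polynomial} if its terms use only sum and product. Examples
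are the reset $x\mapsto0$, the transfer $(x,y)\mapsto(0,x+y)$, the multiplication
$(x,y)\mapsto(x,xy)$ and the comparator $(x,y)\mapsto(\min(x,y),\max(x,y))$.

Vectors are ordered componentwise, and $\one$ is the all-ones vector. A vector indexed by some of
the coordinates is padded with zeros when necessary. We write $\Omega(x)$ for the set of
coordinates where $x$ equals $\omega$. An operation $f$ \emph{loses an $\omega$} if
$|\Omega(f(a))|<|\Omega(a)|$ for some $a\in\nat_\omega^k$.

Fix a set $F$ of operations. An \emph{action} on $d$ places is one of the following:
\begin{enumerate}[(1)]
\item a Petri action $x\mapsto x-a+b$, defined when $x\ge a$, where $a,b\in\nat^d$;
\item an operation of $F$ applied to a tuple of distinct places, leaving the others unchanged;
\item a permutation of the places.
\end{enumerate}

\begin{defi}[$F$-Net]
An \emph{$F$-net} has a finite set $Q$ of control states, $d$ places, and finitely many
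transitions and joins. A \emph{transition} leads from one control state to another and
executes a finite sequence of actions. A \emph{join} $(q_1,q_2,q)$ produces the state
$(q,x+y)$ from two states $(q_1,x)$ and $(q_2,y)$; we assume that $(q_2,q_1,q)$ is then a join too.
A net without joins is \emph{sequential}.
\end{defi}

Sequential $\emptyset$-nets are vector addition systems with states, and general
$\emptyset$-nets are their branching version. Permutations are only a convenience, since
a sequential net can record the current permutation in its control state.

\subsection{Covers and Clovers}

States belong to $Q\times\nat^d$, and $(q,x)\le(q',x')$ iff $q=q'$ and $x\le x'$. The
\emph{completion} is $Q\times\nat_\omega^d$, which is well-quasi-ordered by Dickson's Lemma.
Transitions and joins act on it too.

The following fact is standard \cite[Sections~2.1 and~3.1]{FG12}. For every subset $Z$ of the
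completion, the lubs of the increasing sequences in $\dc Z$ form a set $\dc L$, where $L$ is a finite
antichain. We call $\dc L$ the \emph{closure} of $Z$. A state without $\omega$ belongs to $\dc L$ iff it
belongs to $\dc Z$.

Given an initial state $s_0\in Q\times\nat^d$, the \emph{reachable} states form the least set
that contains $s_0$ and is stable under transitions and joins. The \emph{cover} is the downward
closure of this set, and the \emph{clover} is the antichain that describes its closure.
The \emph{place-boundedness} problem asks, given a net, $s_0$ and a place $p$, whether $p$ is bounded
on the reachable states. This holds iff no element of the clover has $\omega$ at $p$.

A sequential net is \emph{cover-flattable} from $s_0$ if there are sequences of transitions
$w_1,\dots,w_n$ such that the states reached by prefixes of words in $w_1^*\cdots w_n^*$
already have the whole cover as their downward closure.

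\section{The Clover Procedure on $F$-Nets}
\label{sec:proc}

Let $A$ be a subset of the completion. An \emph{$A$-word} is a composition of transitions and
of maps $(q_1,x)\mapsto(q,x+y)$, where $(q_1,q_2,q)$ is a join and $(q_2,y)\in A$.
It is a monotonic and continuous partial map with an upward-closed domain. If the lub of an
increasing sequence is in this domain, then so is some term of the sequence.
Following \cite{FG12}, for $s\in\dom g$ we let
\[
g^\infty(s)=\lub\{g^n(s)\mid n\in\nat\}\ \text{ if } s<g(s),\qquad
g^\infty(s)=g(s)\ \text{ otherwise.}
\]

\begin{center}
\begin{tabular}{l}
\textbf{Procedure} \Clover$(s_0)$:\\
1. $A\leftarrow\{s_0\}$;\\
2. \textbf{while} a transition or a join, applied to elements of $A$, leads out of $\dc A$ \textbf{do}\\
\quad (a) pick an $A$-word $g$ and $s\in A\cap\dom g$;\\
\quad (b) $A\leftarrow A\cup\{g^\infty(s)\}$;\\
3. \textbf{return} the maximal elements of $A$.
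\end{tabular}
\end{center}
Choices are fair: in an infinite run, every pair $(g,s)$ that becomes available is picked
at some point. On sequential nets this is exactly the procedure of \cite{FG12}.

Line (b) asks for a least solution of a system of monotonic equations. Gawlitza and Seidl
\cite{GS07} solve systems of this kind by strategy iteration. We only need computability,
which has a short proof.

\begin{lem}
\label{lem:effective}
The state $g^\infty(s)$ is computable from $g$ and $s$.
\end{lem}
\begin{proof}
Let $s=(q,x)$ and assume $s<g(s)$. Above $x$ all guards of $g$ hold, so there $g$ is given by terms
with constants in $\nat_\omega$. Evaluate these terms over the real interval $[0,\omega]$, where
$\omega$ stands for $+\infty$. This gives a monotonic extension of $g$. Let
\[
R=\{y\in[0,\omega]^d\mid x\le y \text{ and } g(y)\le y\}.
\]
Every element of $R$ is above all the iterates $g^n(x)$. Their lub belongs to $R$, by continuity on
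$\nat_\omega^d$. So the lub is the least element of $R$.

After a case distinction on which subterms are infinite, $R$ is first-order definable in the ordered
field of real numbers. By Tarski's theorem \cite{Tar51}, we can decide whether some $y\in R$ has
$y_i<\omega$, and whether some $y\in R$ has $y_i\le n$ for a given $n$. This determines each
coordinate of the lub.
\end{proof}

\begin{lem}[Correctness]
\label{lem:correct}
If \Clover{} terminates, it returns the clover.
\end{lem}
\begin{proof}
By continuity, the closure of the cover is stable under transitions and joins. It is also stable
under lubs of increasing sequences, so it contains $A$ at all times. When the loop exits, $\dc A$
contains $s_0$ and is stable under transitions and joins. Hence it contains the cover and, since $A$ is
finite, its closure.
\end{proof}

Together with Lemma~\ref{lem:effective}, the main theorem of \cite[Section~5.3]{FG12} gives the following.

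\begin{thm}[\cite{FG12}]
\label{thm:FG}
On a sequential $F$-net, \Clover$(s_0)$ terminates iff the net is cover-flattable from $s_0$.
\end{thm}

We now describe what the procedure can find. Let $A_\infty$ be the least set that contains $s_0$, and
contains $g^\infty(s)$ for all $A_\infty$-words $g$ and all $s\in A_\infty\cap\dom g$. Let
$\Acc=\dc A_\infty$.

\begin{lem}
\label{lem:acc}
Let $g$ be an $\Acc$-word and $s\in\Acc\cap\dom g$.
\begin{enumerate}[\em(1)]
\item The state $g(s)$ is in $\Acc$.
\item If $s\le g(s)$, then $\lub\{g^n(s)\mid n\in\nat\}$ is in $\Acc$.
\end{enumerate}
Moreover, if $\Acc=\dc B$ for a finite set $B$, then \Clover{} terminates.
\end{lem}
\begin{proof}
Raising $s$ and the parameters of the joins, we obtain $t\ge s$ in $A_\infty$ and an
$A_\infty$-word $h\ge g$. Then $g(s)\le h(t)\le h^\infty(t)$, which proves (1).

For (2), the states $t_n=h^n(t)$ are all defined, since $t_n\ge g^n(s)\ge s$. Take the least $k$ such
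that $t_k\le t_m$ for some $m>k$. If $k>0$, then $t\not\le t_k$, so $t_k=(h^k)^\infty(t)$. In every case
$t_k\in A_\infty$. Hence $(h^{m-k})^\infty(t_k)\in A_\infty$. This state is the lub of the states
$t_{k+n(m-k)}$, so it is above every $g^n(s)$.

In an infinite fair run, every element of $A_\infty$ enters $A$. If $\Acc=\dc B$ with $B$ finite, then
$\dc A=\Acc$ from some time on, and the loop exits by (1).
\end{proof}

\section{Leaky Counters}
\label{sec:leaky}

A \emph{module} is a sequential $F$-net with an entry and an exit control state. By a run of
a module we mean a run from its entry to its exit.

\begin{defi}[Leaky Counter]
\label{def:leaky}
A \emph{leaky counter} over $F$ consists of three modules $\inc$, $\dec$, $\test$ on the same $d$
places, of vectors $M_n\in\nat_\omega^d$, and of non-empty sets $H_n\subseteq\nat^d\cap\dc M_n$, for
$n\in\nat$, with the following properties.
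\begin{enumerate}[(1)]
\item From every marking in $H_n$, some run of $\inc$ ends in $H_{n+1}$. If $n\ge1$, some run of $\dec$
ends in $H_{n-1}$. If $n=0$, some run of $\test$ ends in $H_0$.
\item From every marking below $M_n$, all runs of $\inc$ end below $M_{n+1}$, and all runs of $\test$
end below $M_{n\monus1}$. The module $\dec$ has no run if $n=0$, and otherwise all its runs end
below $M_{n-1}$.
\end{enumerate}
\end{defi}

Thus an ordinary counter can be simulated exactly, and a zero test passed with a non-zero value costs
at least one unit. The next proof is the budget argument for lossy counter machines
\cite{DFS98,May03}, adapted to this definition.

\begin{prop}
\label{prop:undec}
If there is a leaky counter over $F$, then place-boundedness is undecidable for sequential $F$-nets.
\end{prop}
\begin{proof}
Let $\mathcal M$ be a deterministic counter machine with counters $c_1,\dots,c_m$, initially zero. It is
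undecidable whether the sum of the counters is bounded along its run \cite{Min67}: with an extra counter that
counts steps, this is the halting problem.

We build a net from $m+1$ leaky counters $c_1,\dots,c_m,r$ on disjoint places, each started in $H_0$,
and from an ordinary place $p$, initially empty. The net works in rounds. One round goes as follows.
\begin{enumerate}[(a)]
\item Run $\test$ on each of $c_1,\dots,c_m$.
\item Simulate any number of steps of $\mathcal M$ from its initial instruction. An increment of $c_i$ is
$\dec\,r;\ \inc\,c_i$. A decrement of $c_i$ is $\dec\,c_i;\ \inc\,r$. The zero branch of a test on $c_i$ is
$\test\,c_i$.
\item Run $\test\,r$, and then $\inc\,r$.
\item Any number of times, choose $i$ and run $\dec\,c_i;\ \inc\,r$.
\end{enumerate}
After a round, the net either starts a new round or enters a final loop, which repeatedly runs
$\dec\,r$ and adds a token to $p$.

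Suppose that $\mathcal M$ is unbounded, and use only the runs provided by
Definition~\ref{def:leaky}(1). Start a round with $r=n$ and all $c_i=0$. The simulation eventually
reaches a point where $r=0$. We then perform (c), and empty all the $c_i$ in (d). The round
ends with $r=n+1$. So $p$ is unbounded.

Suppose that the sum of the counters of $\mathcal M$ never exceeds $b$. Along any run, give each leaky counter
a value in $\nat$. It starts at $0$, and $\inc$, $\dec$ and $\test$ replace $n$ with $n+1$, $n-1$ and
$n\monus1$ respectively. By Definition~\ref{def:leaky}(2), a counter of value $n$ has its marking below $M_n$
between calls, and $\dec$ never completes at value $0$. Let $\sigma$ be the sum of the values.

We claim that $\sigma\le b+1$ at the end of every round. Assume that this holds at the beginning of the round.
Only the $\inc\,r$ in (c) produces a net increase of $\sigma$. If some test of the round is run at a non-zero value,
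it lowers $\sigma$ by one, and the claim follows. Otherwise all the $c_i$ were zero in (a), the
simulation in (b) was faithful, and $r$ was zero in (c). Then $\sigma\le b$ just before $\inc\,r$,
and the claim follows again. So $p$ never exceeds $b+1$.
\end{proof}

The simplest source of leaky counters is the loss of an $\omega$. The next proof generalizes the
simulation of resets by transfers in \cite{DFS98}.

\begin{prop}
\label{prop:loss}
If some $f\in F$ loses an $\omega$, then there is a leaky counter over $F$.
\end{prop}
\begin{proof}
Let $|\Omega(f(a))|<|\Omega(a)|$, let $S=\Omega(a)$, and fix $i\in S$. Choose a permutation $\pi$ such that
$b=\pi(f(a))$ satisfies $\Omega(b)\subseteq S\setminus\{i\}$. Let $M_n$ be $a$ with its $i$th coordinate replaced
by $n$. Let $H_n$ consist of the markings that agree with $M_n$ outside $S\setminus\{i\}$.

The modules $\inc$ and $\dec$ add and remove one token in place $i$. The module $\test$ first adds arbitrarily many
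tokens to the places of $S$, and applies $f$ and then $\pi$. Next it removes $b_j$ tokens from each place
$j\notin S\setminus\{i\}$. Finally it adds $a_j$ tokens to each place $j\notin S$.

From a marking below $M_n$, the argument of $f$ is below $a$, so the marking is below $b$ after $\pi$.
Hence every run ends below $M_0$. From a marking in $H_0$, if enough tokens are added, then by
continuity the marking after $\pi$ agrees with $b$ wherever $b$ is finite. That run ends in $H_0$.
\end{proof}

\section{From Divergence to Leaky Counters}
\label{sec:stall}

\subsection{Motivation}
\label{sec:motiv}

The loss of an $\omega$ is not the only obstacle. The operation $(x,y)\mapsto(x,\max(x,y))$ loses
none. Keep one token in $x$, however, and consider its effect $G(y)=\max(1,y)$ on the other place. It gains a token at
$y=0$, but iterating it never gains more. If we subtract that gain, we obtain $y\mapsto y\monus1$, which is the
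test of a leaky counter.

We shall find this pattern in every diverging run of \Clover. In general $G$ acts on many places and is
not linear. It may increase some places at the expense of others, so we must also find a direction in
which the counter can safely be stored.

\subsection{Stalling Loops}

By a \emph{word} on $d$ places we mean a composition of actions and of \emph{additions} $x\mapsto x+y$, where
$y\in\nat_\omega^d$. An $\Acc$-word from a control state to itself acts on vectors as a word.

\begin{defi}[Stalling Loop]
A \emph{stalling loop} over $F$ consists of a word $g$, a vector $z\in\dom g\subseteq\nat_\omega^d$, a non-empty set $T$ of
places disjoint from $\Omega(z)$, and a map $G:\nat^T\to\nat^T$ such that:
\begin{enumerate}[(1)]
\item $g(z+u)=z+G(u)$ for all $u\in\nat^T$;
\item $G(0)\ge\one$;
\item the orbit $\{G^n(u)\mid n\in\nat\}$ is bounded for every $u\in\nat^T$.
\end{enumerate}
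\end{defi}

The map $G$ is monotonic, by (1).

\begin{prop}
\label{prop:stall}
Assume that no operation of $F$ loses an $\omega$, and that \Clover{} has an infinite run on some $F$-net.
Then there is a stalling loop over $F$.
\end{prop}
\begin{proof}
By assumption, no word lowers the number of $\omega$ components. Call $s\in\Acc$ \emph{full} if no
element of $\Acc$ above $s$ has more $\omega$ components than $s$. For each $s\in\Acc$ choose a full
$\hat s\ge s$, taking $\hat s=s$ if $s$ is full. If $\hat s\ne s$, then $\hat s$ has more $\omega$ components than $s$.

\smallskip\noindent\emph{Step 1: a full state with infinitely many larger descendants.}
Let $B_0=\{\hat s_0\}$. Given $B_{\le n}=B_0\cup\dots\cup B_n$, let $B_{n+1}$ consist of the states $\hat s$, where
$s\notin\dc B_{\le n}$ is obtained from elements of $B_{\le n}$ by one transition or join. Such an $s$ is in
$\Acc$ by Lemma~\ref{lem:acc}(1). At least one of its premises is in $B_n$, since otherwise $s$ would have been
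dominated one round earlier. The sets $B_n$ are finite and pairwise disjoint.

If $B_{n+1}$ were empty, $\dc B_{\le n}$ would be stable under transitions, joins and lubs of increasing
sequences. It would then equal $\Acc$, and \Clover{} would terminate by Lemma~\ref{lem:acc}. So no $B_n$ is empty.

By K\H{o}nig's Lemma there are $t_n\in B_n$ and $\Acc$-words $g_n$ with $t_{n+1}=\widehat{g_n(t_n)}$ for all $n$. The
number of $\omega$ components cannot increase forever, so $t_{n+1}=g_n(t_n)$ for all large $n$. From these
large indices extract an infinite strictly increasing subsequence, and let $(q,z_0)$ be its first term. We now omit the
control state $q$, and let
\[
Z=\{g(z_0)\mid g\text{ is an $\Acc$-word from $q$ to $q$, and } g(z_0)\ge z_0\}.
\]
This is an infinite subset of $\Acc$. Since $z_0$ is full, $\Omega(y)=\Omega(z_0)$ for all $y\in Z$.

\smallskip\noindent\emph{Step 2: the loop.}
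Let $\dc L$ be the closure of $Z$, with $L$ a finite antichain. As $Z$ is infinite, for some $\ell\in L$ the set
$T=\Omega(\ell)\setminus\Omega(z_0)$ is non-empty. Take $e\in\nat^d$ that agrees with $\ell$ outside $\Omega(\ell)$,
and that is so large on $\Omega(\ell)$ that it is below no other element of $L$. Choose $z\in Z$ above $e$. Then:
\begin{enumerate}[(i)]
\item every $y\in Z$ with $y\ge z$ is below $\ell$. In particular $z\le\ell$, and $z$ agrees with $\ell$ outside $T$;
\item for every $u\in\nat^T$, some $y\in Z$ is above $z+u$.
\end{enumerate}
For (i), such a $y$ is above $e$ and below some element of $L$. For (ii), replace the $\omega$ components of $z+u$
by zeros. The resulting vector is below $\ell$, hence below some $y\in Z$, and $\Omega(y)=\Omega(z)$.

By (ii) there is an $\Acc$-word $g$ from $q$ to $q$ with $g(z_0)\ge z+\one$, where $\one\in\nat^T$. Let
$u\in\nat^T$, and take $y$ as in (ii). Then
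\[
z+\one\le g(z_0)\le g(z+u)\le g(y).
\]
The vector $g(y)$ is obtained from $z_0$ by an $\Acc$-word and is above $z$. So it belongs to $Z$, and it is below
$\ell$ by (i). Hence $g(z+u)$ is finite on $T$ and agrees with $z$ outside $T$. We may therefore write $g(z+u)=z+G(u)$,
with $G(u)\in\nat^T$ and $G(u)\ge\one$.

\smallskip\noindent\emph{Step 3: orbits are bounded.}
Let $u_n=G^n(u)$. All the vectors $z+u_n$ are in $\Acc$, by (ii) and Lemma~\ref{lem:acc}(1). Take $k<m$ with
$u_k\le u_m$. For each $j$ with $k\le j<m$, the sequence $(z+u_{j+n(m-k)})_{n}$ is increasing. Its lub is in $\Acc$
by Lemma~\ref{lem:acc}(2), applied to $g^{m-k}$. This lub is above the full state $z_0$, so it is finite on $T$.
These $m-k$ sequences contain all but finitely many of the vectors $z+u_n$.
\end{proof}

\subsection{An Invariant Ray}

The next lemma is the usual topological argument for monotonic maps of the positive orthant. Compare the
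decay points of small-gain theory \cite{RW11}.

\begin{lem}
\label{lem:brouwer}
In a stalling loop, there are infinitely many $u\in\nat^T$ with $G(u)\le u$.
\end{lem}
\begin{proof}
For real $y\ge0$, let $\widetilde G(y)$ be the mean of $G(\lfloor y+\xi\rfloor)$, where $\xi$ is uniform in
$[0,1)^T$. This is the multilinear interpolation of $G$. It is continuous and monotonic, and
\[
\one\le G(\lfloor y\rfloor)\le\widetilde G(y)\le G(\lceil y\rceil).
\]
By induction $\widetilde G^n(y)\le G^n(\lceil y\rceil)$, so the orbits of $\widetilde G$ are bounded too.

Write $|y|$ for the sum of the coordinates, and fix $r>0$. By Brouwer's theorem, the map
$y\mapsto r\,\widetilde G(y)/|\widetilde G(y)|$ has a fixed point in the simplex $\{y\ge0\mid |y|=r\}$. At that point
$\widetilde G(y)=\lambda y$ for some $\lambda>0$. If $\lambda\le1$, let $y'=y$. If $\lambda>1$, the orbit of $y$ is increasing and
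bounded, and we let $y'$ be its limit, which is a fixed point of $\widetilde G$.

In both cases $|y'|\ge r$ and $\widetilde G(y')\le y'$. Let $u=\lfloor y'\rfloor$. Then $G(u)\le y'$, and $G(u)\le u$ since $G(u)$
is an integer vector. Finally $|u|\ge r-|T|$, and $r$ is arbitrary.
\end{proof}

These points may lie on a curve such as $(n,n^2)$, which Petri actions cannot follow. We obtain a straight line by
keeping the coordinates that grow most slowly, and sending the faster ones to $\omega$.

\begin{lem}
\label{lem:ray}
In a stalling loop, there are a partition $T=I\uplus C\uplus R$ with $I\ne\emptyset$, and vectors $c\in\nat^C$ and
$w,v\in\nat^I$ with $v\ge\one$, that have the following property. For real $t\ge0$, let $M(t)$ be the vector equal to
\[
z+w+tv\ \text{ on } I,\qquad z+c\ \text{ on } C,\qquad \omega\ \text{ on } R,\qquad z\ \text{ outside } T.
\]
Then $g(x)\le M(t)$ for every $x\in\dom g$ with $x\le M(t)$.
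\end{lem}
\begin{proof}
By Lemma~\ref{lem:brouwer} and Dickson's Lemma, there is a strictly increasing sequence $(u_n)$ with
$G(u_n)\le u_n$, each of whose coordinates is either constant or tends to infinity. Let $C$ be the set of constant
coordinates and $c$ their value. Let $m_n$ be the least of the other coordinates of $u_n$.

Above $z$ all guards of $g$ hold. So the coordinates of $g(z+u)$ and of $G(u)$ are given by terms in the variables
$u_i$, $i\in T$, with constants in $\nat_\omega$. The values of each subterm at $u_0,u_1,\dots$ form a
non-decreasing sequence in $\nat_\omega$. After passing to a subsequence, each subterm is of one of three kinds:
\begin{itemize}
\item \emph{constant}: its value is a fixed natural number;
\item \emph{slow}: its value is finite, tends to infinity, and is $O(m_n)$;
\item \emph{fast}: its value divided by $m_n$ tends to infinity, which includes the value $\omega$.
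\end{itemize}
We may also assume that $m_n$ is always attained at the same coordinate, and that in each subterm $\min(\alpha,\beta)$ the
minimum is always attained by the same argument. An immediate induction on terms shows that a subterm that is not
constant has value at least $m_n-O(1)$.

Let $I$ be the set of slow variables, which is non-empty, and let $R$ be the set of fast ones. Call a function
$\real^I\to\real$ \emph{convex piecewise affine} if it is the maximum of finitely many affine functions with integer
coefficients. We claim that for each constant or slow subterm $\alpha$ there is such a function $\varphi_\alpha$ with:
\begin{enumerate}[(a)]
\item $\varphi_\alpha(u_n|_I)=\alpha(u_n)$ for all $n$;
\item $\alpha(u)\le\varphi_\alpha(y)$ for all real $y\ge 0$ and all $u\in\nat_\omega^T$ with $u|_I\le y$ and $u|_C\le c$.
\end{enumerate}
If $\alpha$ is constant, let $\varphi_\alpha$ be its value. Property (b) holds because $u\le\lub_n u_n$ and $\alpha$ is
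monotonic and continuous. For slow $\alpha$ we use induction.
\begin{itemize}
\item If $\alpha=u_i$, let $\varphi_\alpha(y)=y_i$.
\item If $\alpha$ is a sum or a maximum, both arguments are constant or slow. Take the sum or the maximum of their functions.
\item If $\alpha=\beta\monus k$, then $\beta$ is slow. Let $\varphi_\alpha=\max(\varphi_\beta-k,0)$.
\item If $\alpha$ is a minimum, the argument that attains it is slow. Take the function of that argument.
\item If $\alpha$ is a product, one factor is constant, since otherwise its value would be at least $(m_n-O(1))^2$.
That constant $k$ is non-zero, and the other factor $\beta$ is slow. Let $\varphi_\alpha=k\varphi_\beta$.
\end{itemize}
This proves the claim.

For $i\in I$ we have $G_i(u_n)\le (u_n)_i$, so $G_i$ is constant or slow. Let $\varphi_i$ be its function, and let
\[
P=\{y\in\real^I\mid y\ge0\text{ and }\varphi_i(y)\le y_i\text{ for all }i\in I\}.
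\]
This is a rational polyhedron. By (a) it contains all the points $u_n|_I$, so every coordinate is unbounded on $P$.
Its recession cone therefore contains, for each $i\in I$, a non-negative rational vector that is positive at $i$. Adding
these vectors and scaling, we find an integer vector $v\ge\one$ in the cone. Let $w=u_0|_I$. Then $w+tv\in P$ for all
real $t\ge0$.

Now let $x\in\dom g$ and $x\le M(t)$. Replacing $x$ with $\max(x,z)$, we may assume that $x=z+u$, where $u\in\nat_\omega^T$,
$u|_I\le w+tv$ and $u|_C\le c$. We apply (b) with $y=w+tv$. For $i\in I$ it gives
$g(x)_i\le z_i+\varphi_i(y)\le z_i+y_i$. For $i\in C$, the term $G_i$ is constant with value at most $c_i$, so
$g(x)_i\le z_i+c_i$. For $i\notin T\cup\Omega(z)$, the term for $g(z+u)_i$ is constant with value $z_i$, so $g(x)_i\le z_i$.
All other coordinates of $M(t)$ are $\omega$.
\end{proof}

\begin{prop}
\label{prop:stall-leaky}
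If there is a stalling loop over $F$, then there is a leaky counter over $F$.
\end{prop}
\begin{proof}
We use the notation of Lemma~\ref{lem:ray}. Let $K$ be the largest coordinate of $v$, and let $U$ be an integer larger
than every coordinate of $w$. Let $M_n=M(nU)$, and let $H_n$ consist of the markings that agree with $z+nUv$ outside
$\Omega(z)$. Then $H_n\subseteq\dc M_n$.

The module $\inc$ adds $Uv$. The module $\dec$ checks that the marking is at least $z+Uv$ on $I$, and removes $Uv$.
The check fails below $M_0$, by the choice of $U$. The other requirements on $\inc$ and $\dec$ are clear.

Let $\mathsf{step}$ be the following module. It adds arbitrarily many tokens to the places of $\Omega(z)$. It then
executes $g$, where adding $\omega$ to a place is replaced with a loop that adds arbitrarily many tokens. Finally it removes
$G(0)$ from the places of $T$. The module $\test$ is $\mathsf{step}$ repeated $UK$ times.

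Start $\mathsf{step}$ in $H_0$, and let each of its loops add $N$ tokens. As $N$ grows, the successive markings converge
to those of the execution of $g$ from $z$. So for large $N$ all guards hold, and the marking after $g$ agrees with
$g(z)=z+G(0)$ outside $\Omega(z)$. This run ends in $H_0$. Hence $\test$ also has a run from each marking of $H_0$ to $H_0$.

Start $\mathsf{step}$ below $M(t)$. After the first loop, the marking $x$ is still below $M(t)$. If the execution of $g$
completes, then by monotonicity $x\in\dom g$ and the marking is below $g(x)$, hence below $M(t)$ by Lemma~\ref{lem:ray}.
The last action removes at least one token from each place of $I$, and $v/K\le\one$. So the run ends below
$M(\max(t-1/K,0))$. It follows that every run of $\test$ from below $M_n$ ends below $M_{n\monus1}$.
\end{proof}

\subsection{The Dichotomy}

\begin{thm}[Main Theorem]
\label{thm:main}
For every set $F$ of operations, the following statements are equivalent:
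\begin{enumerate}[\em(1)]
\item \Clover{} terminates on every $F$-net, from every initial state;
\item some algorithm computes the clover of any $F$-net from any initial state;
\item every sequential $F$-net is cover-flattable from every initial state;
\item place-boundedness is decidable for sequential $F$-nets;
\item there is no leaky counter over $F$;
\item no operation of $F$ loses an $\omega$, and there is no stalling loop over $F$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:effective} and~\ref{lem:correct}, (1) implies (2), and (2) clearly implies (4). By
Theorem~\ref{thm:FG}, (1) implies (3). If (3) holds, then \Clover{} terminates on sequential nets by the same theorem, which
gives (4).

Proposition~\ref{prop:undec} shows that (4) implies (5). Propositions~\ref{prop:loss} and~\ref{prop:stall-leaky} show that
(5) implies (6). Proposition~\ref{prop:stall} shows that (6) implies (1).
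\end{proof}

In particular, one $F$-net that is not cover-flattable is enough to make covers uncomputable for the class of $F$-nets.
Moreover, adding branching rules to such a class never destroys the computability of covers.

\section{Application: Polynomial and Affine Nets}
\label{sec:appl}

For polynomial operations, the second half of condition (6) follows from the first.

\begin{thm}
\label{thm:poly}
Let $F$ be a set of polynomial operations. The statements of Theorem~\ref{thm:main} hold iff no operation of $F$ loses an
$\omega$. For finite $F$ this is decidable.
\end{thm}
\begin{proof}
The condition is necessary by (6). Assume that it holds, and suppose that $(g,z,T,G)$ is a stalling loop.

During the execution of $g$ from $z+u$, the content of each place is a polynomial in $u$ with coefficients in
$\nat_\omega$. Indeed, sums and products preserve this form. A Petri action can be charged to the constant terms, because $g$
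is enabled at $u=0$. As $G$ has finite values, each $G_j$ is a polynomial with coefficients in $\nat$, and its constant term
is at least $1$.

Fix $i\in T$, and let $z'$ be $z$ with its $i$th coordinate set to $\omega$. By continuity, $g(z')$ agrees with $z$
outside $T$. It has at least $|\Omega(z)|+1$ components equal to $\omega$, so one of them, say $j(i)$, is in $T$. Then $G_{j(i)}$
contains a monomial $u_i^k$ with $k\ge1$. Hence $G_{j(i)}(u)\ge u_i+1$ for all $u$. By induction, some coordinate of $G^n(0)$ is at
least $n$. This contradicts the boundedness of orbits.

Finally, whether a polynomial takes the value $0$, a positive finite value or $\omega$ depends only on the same information
about its arguments. So it suffices to look for a lost $\omega$ at the vectors $a\in\{0,1,\omega\}^k$.
\end{proof}

For example, covers are computable for nets with the operation $(x,y)\mapsto(x+y,xy)$. They are not computable for nets with
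$(x,y)\mapsto(x,xy)$, which sends $(0,\omega)$ to $(0,0)$.

\begin{cor}
\label{cor:affine}
Let $F$ be a set of linear operations $x\mapsto Ax$, with square matrices $A$ over $\nat$. The statements of
Theorem~\ref{thm:main} hold iff each of these matrices has a positive permanent.
\end{cor}
\begin{proof}
The set $\Omega(Aa)$ consists of the rows of $A$ that have a non-zero entry in some column of $\Omega(a)$. So $A$ loses no
$\omega$ iff every set of $k$ columns meets at least $k$ rows in non-zero entries, for all $k$. By Hall's theorem, this means that there is a
permutation $\pi$ with $A_{\pi(i),i}>0$ for all $i$.
\end{proof}

This covers the strongly monotonic affine counter systems of \cite[Section~6]{FG12}. A map $x\mapsto Ax+b$, with
$b\in\mathbb Z^d$ and an upward-closed domain, splits into one transition for each minimal element $a$ of its domain. That
transition checks $x\ge a$, applies $A$, and adds $b$. Such systems are therefore cover-flattable whenever all their matrices
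have positive permanents. Conversely, any one matrix with zero permanent, freely applicable to the places of a net, makes place-boundedness undecidable.

Post-self-modifying nets have matrices that dominate the identity, so they are all cover-flattable, in line with
\cite{Val78,FMP04}. For $F=\emptyset$, Theorem~\ref{thm:poly} says that \Clover{} terminates on branching vector
addition systems, which recovers the computability result of \cite{VG05}. It also terminates on nets that combine branching
with any polynomial operations that lose no $\omega$.

With minimum and maximum, both sides of the dichotomy occur among the operations that lose no $\omega$. We saw in
Section~\ref{sec:motiv} that $(x,y)\mapsto(x,\max(x,y))$ has a stalling loop. The comparator behaves differently.

\begin{prop}
The statements of Theorem~\ref{thm:main} hold when $F$ consists of the operation $(x,y)\mapsto(\min(x,y),\max(x,y))$.
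\end{prop}
\begin{proof}
This operation preserves the number of $\omega$ components, and the sum of the finite components. Suppose that $(g,z,T,G)$ is a
stalling loop. The number of $\omega$ components never decreases along the execution of $g$ from $z+u$, and it is the same at both
ends. So additions put $\omega$ only on places that already hold $\omega$. The positions of the $\omega$ components
at each step do not depend on $u$. Hence each step changes the sum of the finite components by an amount that does not
depend on $u$. It follows that $|G(u)|=|u|+|G(0)|>|u|$ for all $u$, and the orbits are unbounded.
\end{proof}

\section{Conclusion and Perspectives}

For extensions of Petri nets by arithmetic updates, with or without branching, accelerating loops is enough to compute
covers whenever any algorithm can compute them. The statement is about classes of nets that are defined by their updates. It says
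nothing about the cover of an individual net that is not flattable.

Two questions remain open. The first is whether one can decide on which side a finite set $F$ lies when its terms use
minimum, maximum or truncated subtraction. Theorem~\ref{thm:poly} answers this only for polynomial operations.

The second is whether the dichotomy extends to all monotonic Presburger-definable updates. Our terms do not include integer
division. Propositions~\ref{prop:undec}, \ref{prop:loss} and~\ref{prop:stall} and Lemma~\ref{lem:brouwer} hold for arbitrary
monotonic maps, extended to $\nat_\omega^k$ by continuity. The obstacle is Lemma~\ref{lem:ray}: with rounding, the convex upper
bounds are exact only up to an error that depends on the loop, and this error may exceed the gain $G(0)$.

\end{document}
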